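# Monodromy orbits on the hyperkähler period space: a proof without Ratner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an integer lattice of signature $(a,b)$, with $a>2$, $b>0$, $a+b>4$, and let $\Gamma\subset O(L)$ be a subgroup of finite index. Verbitsky deduced from Ratner's theorem that the $\Gamma$-orbit of a positive 2-plane is closed, dense, or dense in a union of totally real submanifolds, according to the rational vectors which the plane contains. We give a direct proof. Apart from textbook facts, it uses only the elementary non-divergence estimate for polynomial curves of lattices. The same estimate determines the orbit closures in the Teichmüller space of a hyperkähler manifold.

## 1. Introduction

### 1.1. The three classes of orbits

The period of a hyperkähler manifold $M$ is a positive oriented 2-plane $P\subset H^2(M,\mathbb R)$. In [V3], correcting [V2], Verbitsky showed that for $b_2(M)\geq5$ the closure of its monodromy orbit is governed by the rank of $P\cap H^2(M,\mathbb Z)$. Rank 2 gives a closed orbit, rank 0 a dense one, and rank 1 an intermediate one. The general statement is [V3, Theorem 2.5]. We prove it, for the same range of signatures, as Theorem 3.4.

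The proof in [V3], like the later treatment in [BL], rests on Ratner's orbit closure theorem [R], and hence on the classification of unipotent-invariant measures. The deduction is short because that theorem does nearly all the work. Our proof classifies neither measures nor intermediate Lie subgroups. It does not use mixing, Borel density, or the finiteness of the covolume of $\Gamma$. We quote only one result from homogeneous dynamics, the non-divergence estimate (Theorem 2.1). It is proved by Lagrange interpolation and a covering argument, and a version of it is also an input to Ratner's theorem.

The argument has three parts.

1. We apply non-divergence after an arbitrary volume-preserving linear map. This shows that typical limits of a suitable unipotent orbit are lattices with no nonzero vectors in a prescribed hyperplane.
2. By letting nearby planes drift apart, we find in the orbit closure a "null line" of planes $\langle x,y+te\rangle$, $t\in\mathbb R$.
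3. We move this line by the stabilizer of a rational vector $v$, and reach a plane through $v$. This reduces the problem for planes to the problem for lines, which the same argument solves.

The drift argument is classical. It is used in Margulis' proof of the Oppenheim conjecture ([Mg], [DM1]) and in Ratner's work. The closest direct proofs of orbit closure theorems concern hyperbolic manifolds. Shah [S] treats totally geodesic hypersurfaces in compact ones, and Lee and Oh [LO] allow any codimension, using the linearization method of Dani and Margulis ([DM2]; see also [LMMS]). Part 1 replaces linearization, and part 3 replaces the analysis of intermediate subgroups. Anan'in and Verbitsky [AnV] used restriction to rational subspaces for a related density theorem. Winsor [W] has given an elementary proof of most of Kapovich's analogous classification for $Sp(2g,\mathbb Z)$.

Ratner's theorem is used in [V3] a second time, to pass to the Teichmüller space. Section 4 removes this use as well.

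### 1.2. Preliminaries

Let $L\cong\mathbb Z^n$ carry a non-degenerate integer symmetric form $(\cdot,\cdot)$, and put $q(x)=(x,x)$, $V=L\otimes\mathbb R$, $G=O(V)$. Let $\Gamma\subset O(L)$ have finite index. A subspace is **rational** if it is spanned by vectors of $L$. We write $\mathrm{Gr}_k$ for the space of positive oriented $k$-planes in $V$, and $\langle x,y\rangle$ for the oriented span. The **period space** is $\mathrm{Gr}_2$.

For $v\in L$ with $q(v)>0$, let $L_v=L\cap v^\perp$, let $G_v=O(v^\perp)$ be the stabilizer of $v$, and let $\Gamma_v=\Gamma\cap G_v$. Then $\Gamma_v$ has finite index in $O(L_v)$. Indeed, if $NL\subset L_v\oplus\mathbb Zv$, every isometry of $L_v$ congruent to 1 modulo $N$ preserves $L$. So whatever we prove for $(L,G,\Gamma)$ applies to $(L_v,G_v,\Gamma_v)$.

Isotropic vectors are assumed nonzero. Let $e$ be isotropic, $w\perp e$ and $q(w)\ne0$. **The flow of $(e,w)$** is the one-parameter group of Eichler transvections
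$$u_t\xi=\xi+t(\xi,e)w-\Big(t(\xi,w)+\tfrac12t^2q(w)(\xi,e)\Big)e.\tag{1.1}$$
One checks directly that $u_t\in G$, and that flows with the same $e$ commute. The flow fixes $\langle e,w\rangle^\perp$ pointwise, acts trivially on the successive quotients of $0\subset\mathbb Re\subset e^\perp\subset V$, and satisfies
$$(u_1+u_{-1}-2)\xi=-q(w)(\xi,e)e.\tag{1.2}$$
If $e$ lies in a non-degenerate subspace $W$, we can complete it to a hyperbolic pair in $W$. This gives elements of $G$ which fix $W^\perp$ pointwise and multiply $e$ by any positive number. We call them **dilations**.

An isotropic vector $e$ is **generic** if $L\cap e^\perp=0$.

**Claim 1.1:** Let $W\subset V$ be non-degenerate and indefinite, with $\dim W\geq3$ and $L\cap W^\perp=0$. Then generic vectors are dense in the isotropic cone of $W$.

**Proof:** Each nonzero $\lambda\in L$ defines a hyperplane $W\cap\lambda^\perp$ in $W$. The cone has dimension at least 2, and its tangent space $W\cap e^\perp$ at $e$ determines the line $\mathbb Re$. Hence no open piece of the cone lies in a hyperplane, and Baire's theorem applies. ∎

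## 2. Non-divergence and its consequences

### 2.1. Diffuse measures

Fix a basis of $L$, and give $V$ and its exterior powers the corresponding maximum norms. The following estimate goes back to Margulis and Dani [D]. In this form it is [KM, Theorem 5.2], applied to polynomials by means of [KM, Lemma 3.1 and Proposition 3.2].

**Theorem 2.1:** There are $C,\kappa>0$, depending only on $n$, with the following property. Let $h:\mathbb R\to GL(V)$ have polynomial entries of degree at most 2, and let $T>0$. Suppose that $\max_{0\le t\le T}\|h(t)\eta\|\geq1$ for every nonzero $\eta=\lambda_1\wedge\dots\wedge\lambda_r$ with $\lambda_j\in L$. Then for each $\varepsilon>0$, the set of $t\in[0,T]$ for which $h(t)L$ has a nonzero vector of norm less than $\varepsilon$ has measure at most $C\varepsilon^\kappa T$. ∎

Put $X=G/\Gamma$, and write $zL=gL$ for $z=g\Gamma$. For $d\in GL(V)$ with $|\det d|=1$, let $X(d,\varepsilon)$ be the open set of all $z$ such that $d(zL)$ has a nonzero vector of norm less than $\varepsilon$. It is essential that $d$ need not be an isometry.

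The complement of $X(1,\varepsilon)$ is compact. Indeed, take a sequence $g_i\Gamma$ in it. By Mahler's criterion, $g_i\delta_i$ converges along a subsequence for some $\delta_i\in GL(L)$. The integer forms $q\circ\delta_i$ then converge, so we may assume that they are all equal. Thus $\delta_i\delta_1^{-1}\in O(L)$, and $g_i$ converges in $G/O(L)$, of which $X$ is a finite cover.

**Definition 2.2:** A probability measure $\mu$ on $X$ is **diffuse** if $\mu(X(d,\varepsilon))\leq C\varepsilon^\kappa$ for all such $d$ and all $\varepsilon>0$.

**Proposition 2.3:**

**(i)** The set of diffuse measures is convex, $G$-invariant and weakly compact.

**(ii)** If $\mu$ is diffuse and $F\subsetneq V$ is a subspace, then $zL\cap F=0$ for $\mu$-almost all $z$.

**(iii)** Let $u_t$ be the flow of $(e,w)$, and suppose that $zL\cap e^\perp=0$. Then the measures $\mu_T=\frac1T\int_0^T\delta_{u_tz}\,dt$ converge to a diffuse measure along some sequence $T\to\infty$. Each point of its support is a limit of points $u_{t_i}z$ with $t_i\to+\infty$.

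**Proof:** (i) Convexity is clear, and $g^{-1}X(d,\varepsilon)=X(dg,\varepsilon)$ gives invariance. The bounds for $d=1$ give tightness, and upper bounds on open sets pass to weak limits.

(ii) Choose $d\in SL(V)$ acting on $F$ as $1/2$. If $zL\cap F\neq0$, then $z\in X(d^m,\varepsilon)$ for all large $m$. By Fatou's lemma, the set of such $z$ has measure at most $C\varepsilon^\kappa$, for every $\varepsilon$.

(iii) Let $0\ne R\subsetneq V$ be spanned by vectors of $zL$. The same then holds for $R^\perp$, so neither space lies in $e^\perp$. If $R$ were invariant under the flow, (1.2) would give $e\in R$, that is, $R^\perp\subset e^\perp$. Hence $R$ is not invariant.

Write $z=g\Gamma$, fix $d$, and put $h(t)=du_tg$. By discreteness, only finitely many $\eta$ in Theorem 2.1 have $\|h(0)\eta\|<1$. For these, $0<r<n$, so the polynomial $h(t)\eta$ is non-constant by the previous paragraph. Therefore Theorem 2.1 applies for all large $T$, and gives $\mu_T(X(d,\varepsilon))\leq C\varepsilon^\kappa$ for all $\varepsilon$. As in (i), limit measures exist and are diffuse. Finally, an open set of positive limit measure is visited at arbitrarily large times. ∎

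### 2.2. Persistent sets

Let $G$ act continuously on a manifold, and let $Z$ be a closed $\Gamma$-invariant subset of it. Write $zZ=gZ$ for $z=g\Gamma$. The relation $p\in zZ$ is closed and $G$-invariant in the pair $(z,p)$. We say that sets $S_i$ **approach** $S$ if each point of $S$ is a limit of points $p_i\in S_i$.

**Definition 2.4:** A set $S$ is **persistent** if there is a diffuse measure $\mu$ such that $S\subset zZ$ for all $z\in\operatorname{supp}\mu$.

**Claim 2.5:**

**(i)** A $G$-translate of a persistent set is persistent. So is any set approached by persistent sets.

**(ii)** If $S$ is persistent and $F_1,F_2\subsetneq V$ are subspaces, there is $g\in G$ with $gS\subset Z$ and $L\cap gF_1=L\cap gF_2=0$.

**(iii)** Let $u_t$ be the flow of $(e,w)$, and let $zL\cap e^\perp=0$. If the sets $u_t(zZ)$ approach $S$ as $t\to+\infty$, then $S$ is persistent.

**Proof:** Each part follows from the corresponding part of Proposition 2.3, since the relation $p\in zZ$ is closed and invariant. In (i), pass to a limit $\mu_i\to\mu$, and note that $\operatorname{supp}\mu_i$ approach $\operatorname{supp}\mu$. In (ii), take a $\mu$-typical point $g^{-1}\Gamma$. ∎

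## 3. Orbit closures in the period space

In Subsections 3.1 and 3.2 we assume that
$$k\in\{1,2\},\quad P\in\mathrm{Gr}_k,\quad P\cap L=0,\quad P^\perp\text{ is indefinite},\quad\dim P^\perp\geq3,\tag{3.1}$$
and put $Z=\overline{\Gamma P}\subset\mathrm{Gr}_k$. To treat both values of $k$ together, $x$ denotes a unit vector when $k=2$, and $x=0$ when $k=1$. For a positive vector $\xi\perp x$, put $[\xi]=\langle x,\xi\rangle$ in the first case and $[\xi]=\langle\xi\rangle$ in the second.

### 3.1. A null line in the orbit closure

**Proposition 3.1:** There are pairwise orthogonal vectors $x,y,e$, with $q(y)=1$ and $e$ generic isotropic, such that $[y+te]\in Z$ for all $t\in\mathbb R$. When $k=2$, we can also arrange that $L\cap x^\perp=0$.

**Proof. Step 1:** We choose a recurrent point. Put $W=P^\perp$, and take a generic $e\in W$ (Claim 1.1). Complete it to a basis $e,w_1,\dots,w_m$ of $W\cap e^\perp$ with $q(w_j)\ne0$. Here $m\geq1$, and
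$$F:=P+\mathbb Re=\langle e,w_1,\dots,w_m\rangle^\perp.$$
The flows $u^j_t$ of $(e,w_j)$ commute and fix $F$ pointwise.

The diffuse measures supported on $\{z\mid P\in zZ\}$ form a compact convex set preserved by these flows. It is non-empty, since $\{P\}$ is persistent by Claim 2.5 (iii). By the Markov–Kakutani theorem, it contains a measure $\mu$ invariant under all the flows. We fix a $\mu$-typical point $z$. It has the following properties.

**(a)** $P\in zZ$, and $zL\cap e^\perp=zL\cap W=0$.

**(b)** For each $j$ and each sequence $T_i\to+\infty$, there are $t_i$ with $t_i/T_i\to1$ and $u^j_{t_i}z\to z$.

Property (a) follows from Proposition 2.3 (ii). For (b), apply Birkhoff's theorem to a countable base of open sets. For almost all $z$, the times of return to each basic neighbourhood of $z$ have a density, and this density is positive. Hence, for any $\delta>0$, they meet $[T,(1+\delta)T]$ for all large $T$.

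**Step 2:** We show that there are planes $Q_i\in zZ$ with $Q_i\to P$ and $Q_i\not\subset F$. Suppose instead that all planes of $zZ$ in an open neighbourhood $U$ of $P$ lie in $F$.

Put $u_t=u^1_t$. By (b), the stabilizer of $z$ contains elements $\gamma_i=g_iu_{t_i}$ with $g_i\to1$ and $t_i\to\infty$. They preserve $zL$ and $zZ$, and $\gamma_iP=g_iP\to P$.

For large $i$, the element $\gamma_i$ does not preserve $\mathbb Re$. Otherwise it preserves the flag $\mathbb Re\subset e^\perp$, and so has the same characteristic polynomial as $g_i$. This polynomial has integer coefficients and is close to that of the identity, so the two are equal. Hence $\gamma_ie=e$, which gives
$$(\gamma_i-1)zL\subset zL\cap e^\perp=0.$$
This is impossible, since $\gamma_i\to\infty$. Discarding finitely many terms, we assume that $\gamma_iP\in U$ and $\gamma_i\mathbb Re\ne\mathbb Re$ for all $i$.

If $P$ is not isolated in $zZ$, take $Q\in zZ$, $Q\neq P$, so close to $P$ that $Q,\gamma_1Q\in U$ and $F=P+Q$. Then $\gamma_1F=\gamma_1P+\gamma_1Q\subset F$. Thus $\gamma_1$ preserves the radical $\mathbb Re$ of $F$, a contradiction.

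If $P$ is isolated, we may assume that $\gamma_iP=P$ for all $i$. Since $SO(P)$ is abelian, any commutator $c$ of two of the $\gamma_i$ fixes $P$ pointwise. Then $(c-1)zL\subset zL\cap W=0$, so the $\gamma_i$ commute. It follows that
$$u_{t_i}\gamma_1u_{-t_i}=g_i^{-1}\gamma_1g_i$$
is bounded, and the polynomial $u_t\gamma_1u_{-t}$ is constant. So $\gamma_1$ commutes with the operator (1.2) and preserves its image $\mathbb Re$, again a contradiction.

**Step 3:** We let the planes $Q_i$ drift. Passing to a subsequence, fix $w=w_j$ such that no $Q_i$ is orthogonal to both $e$ and $w$. Now let $u_t$ be the flow of $(e,w)$. Write $Q_i$ as the graph of a linear map $r_i:P\to W$, where $r_i\to0$. The linear forms
$$\alpha_i(p)=-(r_ip,w),\qquad\beta_i(p)=-\tfrac12q(w)(r_ip,e)$$
on $P$ tend to zero, and are not both zero. By (1.1),
$$u_t(p+r_ip)=p+r_ip-\frac{2t\beta_i(p)}{q(w)}\,w+\big(t\alpha_i(p)+t^2\beta_i(p)\big)e.\tag{3.2}$$
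Define $T_i>0$ by $T_i\|\alpha_i\|+T_i^2\|\beta_i\|=1$. Then $T_i\to\infty$ and $T_i\beta_i\to0$. Along a subsequence, $T_i\alpha_i\to\alpha$ and $T_i^2\beta_i\to\beta$, where $\alpha,\beta$ are not both zero.

For $\psi\in P^*$, put $P_\psi=\{p+\psi(p)e\mid p\in P\}$, and let $\varphi(s)=s\alpha+s^2\beta$. Given $s>0$, use (b) to choose $t_i$ with $t_i/T_i\to s$ and $u_{t_i}z\to z$. By (3.2), $u_{t_i}Q_i\to P_{\varphi(s)}$. Since $u_{t_i}Q_i\in(u_{t_i}z)Z$, we obtain $P_{\varphi(s)}\in zZ$ for all $s>0$.

**Step 4:** We straighten this curve. It is fixed pointwise by $u_t$, so it is persistent by (a) and Claim 2.5 (iii). The flows of $(e,p)$, $0\ne p\in P$, act on $\{P_\psi\}\cong P^*$ by arbitrary translations, and dilations act by homotheties. Choose $s_0>0$ with $\psi:=\varphi'(s_0)\ne0$. Then the curves
$$\{P_{N(\varphi(s)-\varphi(s_0))}\mid s>0\},\qquad N=1,2,\dots,$$
are persistent. They approach the line $\{P_{t\psi}\mid t\in\mathbb R\}$, which is therefore persistent too.

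This line has the form $\{[y+te]\}$, where $x$ spans $\ker\psi$ and $y\in P$ is a unit vector orthogonal to $x$. Apply Claim 2.5 (ii) to the subspace $e^\perp$, and also to $x^\perp$ if $k=2$. The vectors $gx,gy,ge$ have the required properties. ∎

### 3.2. From a null line to rational vectors

**Proposition 3.2:** Let $x,y,e$ be as in Proposition 3.1, and let $v\in L$ satisfy $q(v)>(v,x)^2$. If $k=1$, then $\langle v\rangle\in Z$. If $k=2$, then $Z$ contains a plane $Q\ni v$ such that $Q\cap L$ has rank 1.

**Proof. Step 1:** We choose a base point on the line. Let $y_0$ be the unit vector in the direction of $v-(v,x)x$, and put
$$P_0=[y_0],\qquad P'=P_0\cap v^\perp,\qquad W=P_0^\perp.$$
Then $v\in P_0$ and $v^\perp=P'\oplus W$. Moreover, $P'\cap L=0$. For $k=1$ this is trivial. For $k=2$, a lattice vector spanning $P'$ would make $P_0$ rational, hence also $W\subset x^\perp$, contrary to $L\cap x^\perp=0$.

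Since $e$ is generic, $(v,e)\ne0$, and hence $(y_0,e)\neq0$. Adding a multiple of $e$ to $y$, we arrange that $(y,y_0)=1$. Then $f:=y-y_0$ lies in $W$ and satisfies
$$q(f)=0,\qquad(y,f)=0,\qquad(e,f)=-(e,y_0)\ne0.$$
Rescale $e$ so that $(e,f)=1$. Choose $w\in W\cap f^\perp$ with $q(w)\ne0$, and note that $(y,w)=0$.

**Step 2:** From now on we work with $(L_v,G_v,\Gamma_v)$, acting on the same $\mathrm{Gr}_k$, with the same $Z$. The words "generic" and "persistent" refer to this triple. We show that $\{[y]\}$ is persistent.

By Claim 1.1, there are generic $f_i\in W$ with $f_i\to f$. Normalize them by $(e,f_i)=1$, and choose $w_i\in W\cap f_i^\perp$ with $w_i\to w$ and $q(w_i)\neq0$. Put
$$y_i=y-(y,f_i)e,\qquad c_i=\frac{2(y_i,w_i)}{q(w_i)}.$$
Then $y_i\perp f_i$, $y_i\to y$ and $c_i\to0$.

Fix $i$. The flow $u_t$ of $(f_i,w_i)$ fixes $P_0$ pointwise, so it lies in $G_v$ and fixes $x$. The vector $\xi_t=y_i-(c_i/t)e$ lies on our line, so $[\xi_t]\in Z$. By the choice of $c_i$, the growing terms in (1.1) cancel:
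$$u_t\xi_t=\xi_t-c_iw_i+c_i(e,w_i)f_i.$$
As $t\to\infty$, this tends to $y_i':=y_i-c_iw_i+c_i(e,w_i)f_i$. By Claim 2.5 (iii), $\{[y_i']\}$ is persistent. Since $y_i'\to y$, so is $\{[y]\}$.

**Step 3:** Dilations of $f$ in $W$ belong to $G_v$, and take $[y]=[y_0+f]$ to $[y_0+\varepsilon f]$ for any $\varepsilon>0$. Hence $\{P_0\}$ is persistent. Claim 2.5 (ii) gives $g\in G_v$ with $Q:=gP_0\in Z$ and $L_v\cap gP'=0$. For $k=1$, we have $Q=\langle v\rangle$. For $k=2$, we have $Q=\mathbb Rv\oplus gP'$, and its only rational vectors are multiples of $v$. ∎

**Corollary 3.3:** If (3.1) holds with $k=1$, then $\Gamma P$ is dense in $\mathrm{Gr}_1$.

**Proof:** By Proposition 3.2, the closure contains every positive oriented rational line. ∎

### 3.3. The classification

For a positive vector $v$, let $\mathrm{Gr}_2(v)\subset\mathrm{Gr}_2$ be the set of planes containing $v$.

**Theorem 3.4:** Let $L$ have signature $(a,b)$, with $a>2$, $b>0$, $a+b>4$. Let $\Gamma\subset O(L)$ have finite index, and let $P\in\mathrm{Gr}_2$.

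**(i)** If $P$ is rational, then $\Gamma P$ is closed and discrete.

**(ii)** If $P\cap L=0$, then $\Gamma P$ is dense in $\mathrm{Gr}_2$.

**(iii)** If $P\cap L=\mathbb Zv\ne0$, then $\overline{\Gamma P}$ is the union of the sets $\mathrm{Gr}_2(v')$, $v'\in\Gamma v$, and this union is locally finite.

**Proof:** The vectors of a given square which lie in planes from a compact subset of $\mathrm{Gr}_2$ form a bounded set, so only finitely many of them belong to $L$. Applied to a basis of $P\cap L$, this proves (i). It also shows that the union in (iii) is locally finite, hence closed.

In case (iii), write $P=\langle v,p\rangle$ with $p\perp v$. The line $\langle p\rangle$ contains no nonzero lattice vectors, and its orthogonal complement in $v^\perp$ has signature $(a-2,b)$. By Corollary 3.3 for $L_v$, the orbit $\Gamma_vP$ is dense in $\mathrm{Gr}_2(v)$. This proves (iii).

In case (ii), the assumption (3.1) holds with $k=2$. By Proposition 3.2 and (iii), $\overline{\Gamma P}$ contains $\mathrm{Gr}_2(v)$ for every rational $v$ with $q(v)>(v,x)^2$. Any positive oriented plane can be written as $\langle v_0,p\rangle$ with $v_0\perp x$. All rational $v$ close to $v_0$ satisfy the inequality, so $\langle v_0,p\rangle$ is a limit of planes $\langle v,p\rangle\in\overline{\Gamma P}$. ∎

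**Remark 3.5:** The statement in [V3] names only the piece $\mathrm{Gr}_2(v)$ of the closure in (iii); its $\Gamma$-translates must be included. As observed there, each piece is totally real. Indeed, the reflection in $v$ preserves a plane and reverses its orientation exactly when the plane contains $v$. So $\mathrm{Gr}_2(v)$ is the fixed set of this reflection composed with the change of orientation. In the usual model of $\mathrm{Gr}_2$ as an open subset of a quadric in $\mathbb PV_{\mathbb C}$, the first map is holomorphic and the second is complex conjugation.

## 4. Orbit closures in the Teichmüller space

Let $M$ be a hyperkähler manifold with $\pi_1(M)=0$, $H^{2,0}(M)=\mathbb C$ and $b_2\geq5$. Let $L=H^2(M,\mathbb Z)$, with the Bogomolov–Beauville–Fujiki form of signature $(3,b_2-3)$. Fix a connected component $\mathrm{Teich}$ of the Teichmüller space, and let $\Gamma$ be its stabilizer in the mapping class group. We use the following standard facts.

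**(A)** The group $\Gamma$ acts on $L$ through a finite index subgroup of $O(L)$. The period map $\mathrm{Per}:\mathrm{Teich}\to\mathrm{Gr}_2$ is an equivariant surjective local homeomorphism ([H1], [V1]).

**(B)** The Kähler cone $\mathrm{Kah}(I)$ consists of those classes in the positive cone $\mathrm{Pos}(I)\subset\mathrm{Per}(I)^\perp$ which are positive on all rational curves ([H2], [Bo]). We regard classes of curves as rational vectors in $\mathrm{Per}(I)^\perp$.

**(C)** The map $(I,\omega)\mapsto(\mathrm{Per}(I),\omega)$, defined for $\omega\in\mathrm{Kah}(I)$, is an open embedding into one of the two components of $\{(Q,\omega)\mid\omega\perp Q,\ q(\omega)>0\}$. This is a form of the global Torelli theorem ([Mk, Section 5], [AV, Theorem 4.9]).

In particular, if $Q^\perp\cap L=0$, a complex structure with period $Q$ has no curves. Its Kähler cone is then the whole positive cone, so it is the only point over $Q$.

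The following theorem contains [V3, Theorem 3.1]. The idea of following a horocycle in the Kähler cone is taken from there.

**Theorem 4.1:** Let $I\in\mathrm{Teich}$ and $P=\mathrm{Per}(I)$. Then $\mathrm{Per}(\overline{\Gamma I})=\overline{\Gamma P}$. If $P$ is not rational, then $\overline{\Gamma I}=\mathrm{Per}^{-1}(\overline{\Gamma P})$.

**Proof:** For rational $P$, the orbit $\Gamma P$ is closed, and continuity suffices. So assume that $P$ is not rational. Put $W=P^\perp$ and $V'=(P\cap L)^\perp$. Let $(L',G',\Gamma')$ be $(L,G,\Gamma)$ if $P\cap L=0$, and $(L_v,G_v,\Gamma_v)$ if $P\cap L=\mathbb Zv\neq0$.

**Step 1:** We find a horocycle which eventually lies in $\mathrm{Kah}(I)$. Since $W$ is not rational, it contains a vector $\tau\ne0$ orthogonal to $W\cap L$. By (B), the open cone $\Omega=\mathrm{Kah}(I)+\mathbb R\tau$ satisfies $\Omega\cap\mathrm{Pos}(I)=\mathrm{Kah}(I)$. As $\mathrm{Pos}(I)$ contains no affine line, $\Omega$ meets its boundary. By Claim 1.1, we can choose $e\in\Omega\cap\partial\mathrm{Pos}(I)$ generic for $L'$.

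Let $u_t$ be the flow of $(e,w)$ for some $w\in W$; necessarily $q(w)<0$. Fix $\omega\in\mathrm{Pos}(I)$. By (1.1), $t^{-2}u_t\omega$ tends to a positive multiple of $e$ as $|t|\to\infty$. Hence $u_t\omega\in\mathrm{Kah}(I)$ for large $|t|$.

**Step 2:** By Proposition 2.3 (ii) and (iii), there are $t_i\to+\infty$ and $\gamma_i\in\Gamma'$ with $u_{t_i}\gamma_i^{-1}\to g\in G'$, where $gL'$ meets both $W$ and $P\cap V'$ trivially. The plane $Q=g^{-1}P$ then satisfies $Q^\perp\cap L=0$ and $Q\cap L=P\cap L$. Let $J$ be the unique point over $Q$. We have
$$\gamma_i(P,u_{-t_i}\omega)=\gamma_iu_{-t_i}(P,\omega)\longrightarrow(Q,g^{-1}\omega).$$
The limit lies in the same component in (C), so $g^{-1}\omega\in\mathrm{Pos}(J)=\mathrm{Kah}(J)$. By Step 1 and (C), $\gamma_iI\to J$.

Finally, $\Gamma J=\mathrm{Per}^{-1}(\Gamma Q)$, and $\mathrm{Per}$ is open and continuous. Using Theorem 3.4, we get
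$$\overline{\Gamma I}\supset\overline{\Gamma J}=\mathrm{Per}^{-1}(\overline{\Gamma Q})=\mathrm{Per}^{-1}(\overline{\Gamma P}).$$
The opposite inclusion follows from continuity, and the first assertion then follows from surjectivity. ∎

## References

[AV] E. Amerik, M. Verbitsky, *Teichmüller space for hyperkähler and symplectic structures*, J. Geom. Phys. 97 (2015); arXiv:1503.01201.

[AnV] S. Anan'in, M. Verbitsky, *Any component of moduli of polarized hyperkähler manifolds is dense in its deformation space*, arXiv:1008.2480.

[BL] B. Bakker, C. Lehn, *A global Torelli theorem for singular symplectic varieties*, J. Eur. Math. Soc. 23 (2021); arXiv:1612.07894.

[Bo] S. Boucksom, *Le cône kählérien d'une variété hyperkählérienne*, C. R. Acad. Sci. Paris 333 (2001).

[D] S. G. Dani, *On orbits of unipotent flows on homogeneous spaces, II*, Ergodic Theory Dynam. Systems 6 (1986).

[DM1] S. G. Dani, G. A. Margulis, *Values of quadratic forms at integral points: an elementary approach*, Enseign. Math. 36 (1990).

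[DM2] S. G. Dani, G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16 (1993).

[H1] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999); erratum, 152 (2003).

[H2] D. Huybrechts, *The Kähler cone of a compact hyperkähler manifold*, Math. Ann. 326 (2003).

[KM] D. Kleinbock, G. A. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998); arXiv:math/9810036.

[LO] M. Lee, H. Oh, *Orbit closures of unipotent flows for hyperbolic manifolds with Fuchsian ends*, arXiv:1902.06621.

[LMMS] E. Lindenstrauss, G. A. Margulis, A. Mohammadi, N. Shah, *Quantitative behavior of unipotent flows and an effective avoidance principle*, arXiv:1904.00290.

[Mg] G. A. Margulis, *Discrete subgroups and ergodic theory*, in: Number theory, trace formulas and discrete groups, Academic Press, 1989.

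[Mk] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in: Complex and differential geometry, Springer, 2011.

[R] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

[S] N. Shah, *Closures of totally geodesic immersions in manifolds of constant negative curvature*, in: Group theory from a geometrical viewpoint, World Scientific, 1991.

[V1] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds*, Duke Math. J. 162 (2013); erratum, 169 (2020).

[V2] M. Verbitsky, *Ergodic complex structures on hyperkähler manifolds*, Acta Math. 215 (2015).

[V3] M. Verbitsky, *Ergodic complex structures on hyperkähler manifolds: an erratum*, arXiv:1708.05802.

[W] K. Winsor, *Isoperiodic forms and invariant subvarieties of connected strata*, arXiv:2606.01587.
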